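\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathtools}
\setlist[enumerate]{label=\emph{(\roman*)}}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\TT{\mathbb{T}}
\newcommand\ud{\,\mathrm{d}}
\newcommand\e{\varepsilon}
\newcommand\NN{\mathcal N}
\newcommand\LL{\mathcal L}
\newcommand\PP{\mathcal P}
\newcommand\UU{\mathcal U}
\newcommand\VV{\mathcal V}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\parindent=0pt

\title[Universal time scale for damped Klein-Gordon equations]
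{The universal time scale of bounded solutions for nonlinear damped Klein-Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35L71 (primary), 35B40, 37K40, 58K05}

\begin{abstract}
We study arbitrary bounded solutions of
\[ \partial_{tt}u+2\alpha\partial_t u-\Delta u+u-|u|^{p-1}u=0 \]
on $\RR^N$, for all $N\geq1$ and all energy subcritical $p>1$, without any assumption of symmetry, smallness or non-degeneracy.

The energy identity gives $\partial_t u\in L^2((0,\infty),L^2)$. We prove that $\partial_t u\in L^q((0,\infty),L^2)$ for every $q>1$. This fails for $q=1$ unless the solution converges to a single stationary state. In this sense, the rate $t^{-1}$ of $2$-solitary waves is universal. We deduce that on $[0,T]$, outside a set of bounded measure, the solution is described to any given accuracy by $T^{o(1)}$ static sums of decoupled bound states. When $p$ is an odd integer, a power of $\log T$ suffices.

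The proof relies on a quantitative Sard theorem for the energy, which holds although the energy has finite smoothness and violates the Palais-Smale condition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
This article concerns the damped Klein-Gordon equation
\begin{equation}\label{nlkg}
\partial_{tt}u+2\alpha\partial_t u-\Delta u+u-f(u)=0,\quad (t,x)\in[0,\infty)\times\RR^N,
\end{equation}
with $f(u)=|u|^{p-1}u$, $\alpha>0$, $N\geq1$ and
\[
1<p<\infty\ \text{ if } N=1,2,\qquad 1<p<\frac{N+2}{N-2}\ \text{ if } N\geq3.
\]
For real-valued $u\in H^1(\RR^N)$, set
\[
J(u)=\frac12\|u\|_{H^1}^2-\frac1{p+1}\int|u|^{p+1},\qquad J'(u)=-\Delta u+u-f(u)\in H^{-1}.
\]
The non-zero critical points of $J$ are the \emph{bound states}. The energy $E(t)=J(u(t))+\frac12\|\partial_tu(t)\|_{L^2}^2$ of a solution is dissipated according to
\begin{equation}\label{energy}
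E(t_1)-E(t_2)=2\alpha\int_{t_1}^{t_2}\|\partial_tu(t)\|_{L^2}^2\ud t.
\end{equation}

\begin{definition}
An \emph{$M$-bounded solution} is a distributional solution $u\in C([0,\infty),H^1)\cap C^1([0,\infty),L^2)$ of~\eqref{nlkg} which satisfies~\eqref{energy} and such that $\vec u=(u,\partial_tu)$ verifies $\sup_{t\geq0}\|\vec u(t)\|_{H^1\times L^2}\leq M$.
\end{definition}

For $N\leq6$, the solutions given by the Cauchy theory of~\cite[Theorem~2.3]{BRS} have this regularity and satisfy~\eqref{energy}. If moreover $N\leq 2$ or $p\leq\frac N{N-2}$, all the global ones are bounded; see~\cite{Ca,CMY} and the discussion in~\cite{CY}. This covers the cubic equation in dimensions $2$ and $3$.

\bigskip

Côte, Martel, Yuan and Zhao~\cite{CMYZ} described the solutions which split into two ground states, for $N\leq5$ and $p>2$. These $2$-solitary waves satisfy $\|\partial_tu(t)\|_{L^2}\lesssim t^{-1}$, and the distance between the two waves is asymptotic to $\log t$. In dimension $1$, every global solution either converges or follows the same law~\cite{CMY}.

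For $N\geq2$, a general solution may involve any number of bound states. These are not classified, they may be degenerate, and their interactions may cancel. To our knowledge, the only quantitative information on such a solution is~\eqref{energy}. It allows a speed $\e$ to be maintained during a time $\e^{-2}$, and the trajectory to have length $\sqrt T$ at time $T$. For $2$-solitary waves, the corresponding quantities are $\e^{-1}$ and $\log T$. We show that the exponents of the $2$-solitary waves are the correct ones for all solutions.

\subsection{Main results}
We write $\langle\cdot,\cdot\rangle$ for the $L^2$ scalar product and for the duality between $H^{-1}$ and $H^1$, and $|A|$ for the Lebesgue measure of a set $A$. The lack of stationarity of a solution is measured by
\[
\NN(t)=\|\partial_tu(t)\|_{L^2}+\|J'(u(t))\|_{H^{-1}}.
\]
All constants may depend on $N$, $p$, $\alpha$ and $M$, but never on the solution.

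\begin{theorem}[Universal decay]\label{th:1}
Let $M,\delta>0$. There exists $C>0$ such that any $M$-bounded solution satisfies, for all $0<\e<\frac12$ and $T\geq2$,
\begin{equation}\label{eq:th:1}
\big|\{t\geq0:\NN(t)>\e\}\big|\leq C\e^{-1-\delta},\qquad \int_0^T\NN(t)\ud t\leq CT^\delta.
\end{equation}
In particular, $\NN\in L^q(0,\infty)$ for every $q>1$.

If $p$ is an odd integer, there exists $A>0$ such that $\e^{-\delta}$ and $T^\delta$ can be replaced by $|\log\e|^A$ and $(\log T)^A$ in~\eqref{eq:th:1}.
\end{theorem}

The exponent is optimal, and it is attained by every solution which does not converge.

\begin{corollary}\label{cor:1}
Let $u$ be a bounded solution. Either $\vec u(t)$ converges in $H^1\times L^2$ to a single stationary solution as $t\to\infty$, or $\partial_tu\notin L^1((0,\infty),L^2)$ and
\begin{equation}\label{eq:cor}
\limsup_{\e\to0}\frac{\log|\{t\geq0:\NN(t)>\e\}|}{|\log\e|}=1.
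\end{equation}
\end{corollary}

\begin{remark}
For $0<\delta<1$, estimate~\eqref{eq:th:1} with $\e=T^{-1+\delta}$ shows that the times $t\leq T$ at which $\NN(t)>t^{-1+\delta}$ form a set of measure $O(T^{1-\delta^2})$. Hence every bounded solution satisfies $\NN(t)\leq t^{-1+\delta}$ outside a set of density zero. Exceptional times are unavoidable in a uniform statement, since a solution may leave an unstable bound state arbitrarily late.
\end{remark}

The next result is a quantitative form of the decomposition into solitary waves.

\begin{definition}
For $\eta>0$, an \emph{$\eta$-multi-soliton} is a finite, possibly empty, sum $W_1+\dots+W_K$ of bound states such that $\int|W_iW_j|\leq\eta$ for $i\neq j$.
\end{definition}

\begin{theorem}[Decomposition into static multi-solitons]\label{th:2}
Let $M,\eta,\delta>0$. There exists $C>0$ such that for any $M$-bounded solution and any $T\geq2$, the interval $[0,T]$ is covered by at most $C$ intervals of length $1$ and at most $CT^\delta$ intervals $I$ with the following property. There is an $\eta$-multi-soliton $R_I$, independent of time, such that
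\[
\sup_{t\in I}\big\{\|u(t)-R_I\|_{H^1}+\|\partial_tu(t)\|_{L^2}\big\}\leq\eta.
\]
If $p$ is an odd integer, $T^\delta$ can be replaced by $(\log T)^A$.
\end{theorem}

Thus, for any $\theta<1$ and all $t$ outside a set of density zero, the solution is $\eta$-close to one fixed multi-soliton on the whole of $[t,t+t^\theta]$. The number of waves, their profiles and their positions are frozen on this interval. For small $\eta$, the $2$-solitary waves of~\cite{CMYZ} show that this is false for $\theta=1$, and that at least $c\log T$ intervals may be needed.

\medskip

Both theorems follow from an estimate on the almost critical values of $J$. Set
\[
\VV(M,\e)=\big\{J(u):\|u\|_{H^1}\leq M,\ \|J'(u)\|_{H^{-1}}\leq\e\big\}.
\]

\begin{theorem}[Almost critical values]\label{th:3}
Let $M,\delta>0$. There exists $C>0$ such that for all $0<\e<\frac12$, the set $\VV(M,\e)$ is covered by at most $C\e^{-\delta}$ intervals of length $\e$. If $p$ is an odd integer, $\e^{-\delta}$ can be replaced by $|\log\e|^A$.
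\end{theorem}

\begin{remark}
We do not prove the full soliton resolution conjecture. Our results do not say that the number of waves or their profiles stabilize as $t\to\infty$. We also do not know whether the length of a trajectory is always $O(\log T)$.
\end{remark}

\subsection{Previous results}
Under some conditions on $N$ and $p$, Feireisl~\cite{F} and Li and Zhao~\cite{LZ} proved that bounded solutions decompose into bound states along subsequences of times. Burq, Raugel and Schlag~\cite{BRS} obtained convergence in the radial case. Without symmetry and for $N\geq2$, the known rates require the asymptotic profiles to be prescribed. Côte and Yuan~\cite{CY} treat one bound state which is non-degenerate or has the simplest degeneracy. Two ground states are treated in~\cite{CMYZ,IN}, and symmetric configurations are constructed in~\cite{CD}. Ishizuka recently classified configurations of four ground states and excluded some larger ones~\cite{I1,I2,I3}. The last of these articles shows how delicate the cancellations between interactions are, even for ground states.

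The usual way to bound the length of a dissipative trajectory is the \L{}ojasiewicz-Simon inequality; see~\cite{Si,HJ}, and~\cite{DK,BDLM} for its relation with almost critical values. It requires analyticity and compactness, and both are missing here. No such inequality can hold uniformly on bounded sets, since it would force the $2$-solitary waves to converge.

We follow instead Yomdin's quantitative approach to Sard's theorem~\cite{Y,YC}, which is based on approximation by polynomials. It has been applied to polynomial maps on Hilbert spaces in~\cite{LRT}. Sard's theorem is false in infinite dimension in general~\cite{Ku}. For Fredholm functionals it holds when the order of smoothness is at least the dimension of the kernels~\cite{Po}. In our problem the order of smoothness is about $p+1$, unless $p$ is an odd integer, and the kernels have no such bound.

We replace smoothness by a notion of low complexity. A function is called tame if it is approximated to order $\e$ by piecewise polynomials with $\e^{-o(1)}$ pieces. We prove that this class is stable under real powers and under integration, in the spirit of the theorem of Comte, Lion and Rolin on subanalytic integrals~\cite{CLR}. We then show that it is stable under the resolution of the relevant elliptic equations, so that the reduced energy is tame. No information on the nodal sets of the solutions is needed. The finite dimensional reduction uses local averages, in the manner of the determining volume elements of~\cite{JT}.

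\bigskip

In Section~\ref{S:2}, we deduce Theorems~\ref{th:1} and~\ref{th:2} from Theorem~\ref{th:3}. Section~\ref{S:3} develops the calculus of tame families, and Section~\ref{S:4} contains the proof of Theorem~\ref{th:3}.

\subsection{Recollection on polynomials}
Given a finite list of real polynomials on $\RR^m$, a \emph{cell} is a maximal non-empty set on which each of them has a constant sign in $\{-,0,+\}$. We use the following classical facts.

\begin{lemma}\label{le:pol}
Consider real polynomials on $\RR^m$ of degree at most $D$, where $D\geq1$. In \emph{(i)--(iii)}, the constant $C$ depends only on $m$ and $D$.
\begin{enumerate}
\item \emph{Number of cells~\cite{PR}.} A list of $n\geq1$ polynomials has at most $Cn^m$ cells.
\item \emph{Remez inequality~\cite{BG}.} If some coefficient of $P$ has modulus at least $1$, then $|\{y\in[0,1]^m:|P(y)|<\eta\}|\leq C\eta^{1/D}$.
\item \emph{Tubes~\cite{Wo}.} If $P\neq0$ and $0<r\leq R$, the points of a ball of radius $R$ within distance $r$ of $\{P=0\}$ form a set of measure at most $CrR^{m-1}$.
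\item \emph{Almost critical values~\cite{Y,YC}.} For any ball $B$ of radius $R$ and any $\gamma>0$, the set $\{P(y):y\in B,\ |\nabla P(y)|\leq\gamma\}$ is covered by $CD^\nu$ intervals of length $\gamma R$, where $C$ and $\nu$ depend only on $m$.
\end{enumerate}
\end{lemma}
The polynomial dependence on $D$ in (iv) is used only for odd $p$. It also follows from~\cite[Proposition~29]{Do} applied to $\gamma^{-2}|\nabla P|^2$.

\section{Proofs of Theorems~\ref{th:1} and~\ref{th:2}}\label{S:2}

\subsection{General estimates}
The functional $J$ is of class $C^2$ on $H^1$, and $J'$ is Lipschitz on bounded sets. For $\|u\|_{H^1}\leq M$, the H\"older and Gagliardo-Nirenberg inequalities and the subcriticality of $p$ give
\[
\int f'(u)w^2\lesssim\|w\|_{L^{p+1}}^2,\qquad \langle J''(u)w,w\rangle\geq\tfrac12\|w\|_{H^1}^2-C\|w\|_{L^2}^2.
\]
Therefore, for $u$ and $v$ in the ball of radius $M$ of $H^1$,
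\begin{align}
\langle J'(v)-J'(u),v-u\rangle&\geq\tfrac12\|v-u\|_{H^1}^2-C\|v-u\|_{L^2}^2,\label{conv1}\\
J(v)-J(u)-\langle J'(u),v-u\rangle&\geq\tfrac14\|v-u\|_{H^1}^2-C\|v-u\|_{L^2}^2.\label{conv2}
\end{align}
Let $u$ be an $M$-bounded solution. For integers $n\geq0$, set
\[
I_n=[n,n+1],\qquad a_n=\Big(\int_{I_n}\|\partial_tu\|_{L^2}^2\ud t\Big)^{1/2}.
\]
By~\eqref{energy}, $E(n)-E(n+1)=2\alpha a_n^2$ and $\sum_na_n^2\lesssim1$.

\begin{lemma}\label{le:win}
For each $n$, there exists $U_n\in H^1$ with $\|U_n\|_{H^1}\leq M$ such that, for all $t\in I_n$,
\begin{gather}
\|J'(U_n)\|_{H^{-1}}+\|u(t)-U_n\|_{H^1}+\|\partial_tu(t)\|_{L^2}\lesssim a_n,\label{win1}\\
|E(t)-J(U_n)|\lesssim a_n^2.\label{win2}
\end{gather}
In particular, $\NN\lesssim a_n$ on $I_n$ and $\|U_{n+1}-U_n\|_{H^1}\lesssim a_n+a_{n+1}$.
\end{lemma}

\begin{proof}
By translation in time, take $n=0$ and write $a=a_0$. Fix $\chi\in C_c^\infty((0,1))$ with $\chi\geq0$ and $\int\chi=1$, and let $U=\int\chi u\ud t$. Then $\|u(t)-U\|_{L^2}\leq a$ on $[0,1]$.

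The equation reads $\partial_{tt}u+2\alpha\partial_tu+J'(u)=0$ in $H^{-1}$. Testing it with $\chi(u-U)$, we find
\[
\int\chi\langle J'(u),u-U\rangle\ud t=\int\chi\|\partial_tu\|_{L^2}^2\ud t+\int(\chi'-2\alpha\chi)\langle\partial_tu,u-U\rangle\ud t\lesssim a^2.
\]
Since $\int\chi\langle J'(U),u-U\rangle\ud t=0$, estimate~\eqref{conv1} gives
\begin{equation}\label{win3}
\int\chi\|u-U\|_{H^1}^2\ud t\lesssim a^2.
\end{equation}
Next, $\int\chi J'(u)\ud t=\int(\chi'-2\alpha\chi)\partial_tu\ud t$ has norm $O(a)$ in $L^2$. As $J'$ is Lipschitz, \eqref{win3} implies $\|J'(U)\|_{H^{-1}}\lesssim a$. Expanding $J$ at $U$, we obtain
\[
\int\chi|E-J(U)|\ud t\lesssim\int\chi\big(\|\partial_tu\|_{L^2}^2+a\|u-U\|_{H^1}+\|u-U\|_{H^1}^2\big)\ud t\lesssim a^2.
\]
The oscillation of $E$ on $[0,1]$ is $2\alpha a^2$, so~\eqref{win2} follows. Last, by~\eqref{conv2}, for every $t\in[0,1]$,
\[
\tfrac12\|\partial_tu\|_{L^2}^2+\tfrac14\|u-U\|_{H^1}^2\leq E-J(U)+Ca\|u-U\|_{H^1}+Ca^2,
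\]
which completes the proof of~\eqref{win1}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:1}}
Let $\omega(\e)=\e^{-\delta}$, or $\omega(\e)=|\log\e|^A$ if $p$ is an odd integer. For small $\e$, consider the integers $n$ such that $\e<a_n\leq2\e$. The intervals $(E(n+1),E(n))$ are pairwise disjoint, and each has length at least $2\alpha\e^2$. By Lemma~\ref{le:win}, they lie within distance $C\e^2$ of $\VV(M,C\e)$. By Theorem~\ref{th:3}, their union has measure $\lesssim\e\,\omega(\e)$. Hence
\begin{equation}\label{count}
\#\{n:\e<a_n\leq2\e\}\lesssim\e^{-1}\omega(\e).
\end{equation}
The number of $a_n$ above any fixed positive threshold is bounded, since $\sum a_n^2\lesssim1$. Summing~\eqref{count} over dyadic values, we get $\#\{n:a_n>\e\}\lesssim\e^{-1}\omega(\e)$. Treating separately the terms with $a_n\leq1/T$, we also get
\begin{equation}\label{length}
\sum_{n\leq T}a_n\lesssim\omega(1/T)\log T.
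\end{equation}
Since $\NN\lesssim a_n$ on $I_n$, this proves~\eqref{eq:th:1} after renaming $\delta$ and $A$. As $\NN$ is bounded, taking $\delta<q-1$ gives $\NN\in L^q(0,\infty)$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:1}]
We have $\NN(t)\to0$ since $a_n\to0$. If $\partial_tu\in L^1((0,\infty),L^2)$, then $u(t)$ converges in $L^2$. By~\eqref{conv1} it converges in $H^1$, and the limit is a critical point of $J$.

Otherwise, $\NN\notin L^1(0,\infty)$, so the upper limit in~\eqref{eq:cor} is at least $1$. It is at most $1$ by Theorem~\ref{th:1}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:2}}
Recall the decomposition of Palais-Smale sequences~\cite{Li,BC}. If $(v_n)$ is bounded in $H^1$ and $J'(v_n)\to0$, then along a subsequence
\[
v_n-\sum_{j=1}^KW_j(\cdot-x_{j,n})\to0\quad\text{in }H^1,
\]
for some $K\geq0$, bound states $W_j$, and points such that $|x_{i,n}-x_{j,n}|\to\infty$ for $i\neq j$. Arguing by contradiction, any $v$ with $\|v\|_{H^1}\leq M$ and $\|J'(v)\|_{H^{-1}}$ small enough is within $\eta/2$ of an $\eta$-multi-soliton.

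Let $\gamma>0$ be small in terms of $\eta$. There are $O(\gamma^{-2})$ integers $n$ with $a_n>\gamma$; the corresponding $I_n$ are the exceptional intervals. Going from left to right, group the other integers $n\leq T$ into maximal blocks of consecutive integers on which $\sum a_n\leq2\gamma$. A block which is neither the last one nor followed by an exceptional integer satisfies $\sum a_n>\gamma$. So there are $O(\gamma^{-2}+\gamma^{-1}\sum_{n\leq T}a_n)$ blocks, which is the required number by~\eqref{length}.

Let $n_0$ be the first element of a block and let $I$ be the union of its intervals $I_n$. By Lemma~\ref{le:win},
\[
\|J'(U_{n_0})\|_{H^{-1}}+\sup_{t\in I}\big\{\|u(t)-U_{n_0}\|_{H^1}+\|\partial_tu(t)\|_{L^2}\big\}\lesssim\gamma.
\]
We take for $R_I$ an $\eta$-multi-soliton within $\eta/2$ of $U_{n_0}$. \qed

\section{Tame families of functions}\label{S:3}

\subsection{Definition and elementary operations}
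We denote by $\PP(n,D)$ the set of functions $g$ on $\RR^m$ with the following property. There is a list of at most $n$ polynomials of degree at most $D$, the \emph{walls}, such that on each of its cells $g$ agrees with a polynomial of degree at most $D$, called a \emph{piece}. By Lemma~\ref{le:pol}, there are at most $Cn^m$ pieces. The exponent $m$ does not depend on $D$, which is essential below.

For $0<\e<\frac12$, set
\[
\ell=\ell(\e)=\lceil(\log\e)^2\rceil.
\]
We consider families of measurable functions $g:B\to\RR$. Each member of a family comes with a value of $\e$ and a box $B\subset\RR^m$, that is, a product of intervals. The dimension $m$ is the same for all members.

\begin{definition}
A family is \emph{moderate} if there exists $C$ such that all its members satisfy $B\subset[-C\ell,C\ell]^m$ and $|g|\leq\e^{-C}$.

It is \emph{tame} if it is moderate and if, for all $k,\delta>0$, there exist $D$ and $\e_0>0$ such that each member with $\e<\e_0$ has an approximant
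\[
\tilde g\in\PP(\e^{-\delta},D)\quad\text{with}\quad\|g-\tilde g\|_{L^1(B)}\leq\e^k.
\]
\end{definition}

We say that a function is tame when it ranges over a tame family as the parameters at hand vary. Functions which are combined always carry the same $\e$, and $\e$ is always assumed small. Implicit constants may depend on $k$, $\delta$ and the family, but not on the member.

Since $k$ and $\delta$ are arbitrary, it suffices to find approximants with $\e^{-C\delta}$ walls, for $C$ independent of $\delta$. Constants and powers of $\ell$ are harmless. We may also assume $|\tilde g|\leq\e^{-C}$: truncating at this level reduces the error and costs two additional walls for each piece.

Let $G$ be the kernel of $(1-\Delta)^{-1}$ on $\RR^N$. For every multi-index $\beta$,
\begin{equation}\label{green}
|\partial^\beta G(z)|\lesssim|z|^{1-N-|\beta|}e^{-|z|/2},\qquad z\neq0.
\end{equation}

\begin{lemma}\label{le:op}
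The following hold.
\begin{enumerate}
\item \emph{Algebraic operations.} Polynomials of bounded degree with coefficients at most $\e^{-C}$ are tame. Tameness is preserved by sums, products, translations, restriction to a box, extension by zero, addition of dummy variables and the substitution $(x,z)\mapsto x-z$.
\item \emph{Gluing.} Let $g$ be moderate. Suppose that for all $k,\delta>0$ and $\e$ small, $B$ is covered by at most $\e^{-\delta}$ boxes, on each of which $g$ is uniformly within $\e^k$ of a member of a tame family. This family may depend on $k$ and $\delta$. Then $g$ is tame.
\item \emph{Powers.} If $g$ is tame and $\gamma>0$, then $|g|^\gamma$ and $|g|^\gamma\operatorname{sign}g$ are tame.
\item \emph{Kernels.} For fixed $\beta$ and $C$, and for $\e^C\leq r\leq1$, the function $\one_{|z|_\infty>r}\,\partial^\beta G(z)$ is tame on $[-C\ell,C\ell]^N$.
\end{enumerate}
\end{lemma}

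\begin{proof}
For (i), take the union of the lists of walls. For (ii), take the union of the lists of walls of the local approximants and add the faces of the boxes. At each point, use the approximant of the first box containing that point.

For (iii) and (iv), consider a function $h$ on a shell $\{r\leq|z|_\infty\leq\e^{-a}\}$ of $\RR^m$, with $r\geq\e^a$. Assume that $|\partial^\beta h(z)|\leq C_\beta\e^{-b}|z|^{-|\beta|}$, with $b$ independent of $\beta$. Cut the shell into $O(\e^{-m\delta}|\log\e|)$ boxes of diameter at most $\e^\delta|z|$. On each box, replace $h$ by its Taylor polynomial of a fixed degree larger than $(k+b)/\delta$. This gives $\tilde h\in\PP(\e^{-C\delta},D)$, equal to zero for $|z|_\infty<r$ and uniformly within $\e^k$ of $h$ on the shell. By~\eqref{green}, (iv) follows.

Now let $h(s)=|s|^\gamma$ or $|s|^\gamma\operatorname{sign}s$, and take $r=\e^a$ with $a$ large. Then $|h-\tilde h|\leq\e^k$ on the whole interval $[-\e^{-a},\e^{-a}]$. Let $\tilde g$ be a truncated approximant of $g$ of sufficiently high accuracy. The H\"older continuity of $h$ gives $\|h(g)-h(\tilde g)\|_{L^1}\leq\e^k$. Moreover, $\tilde h\circ\tilde g$ is piecewise polynomial of bounded degree. Its walls are those of $\tilde g$ and the compositions of the walls of $\tilde h$ with the pieces of $\tilde g$. Their number is at most $\e^{-C\delta}$, which proves (iii).
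\end{proof}

\subsection{Integration}
To integrate a piecewise polynomial, we need to locate the roots of its walls. The next lemma does this by means of a short list of polynomials. For $c\in\RR^{D+1}$, write $P_c(t)=\sum_{j=0}^Dc_jt^j$.

\begin{lemma}\label{le:root}
Let $D\geq0$, $R\geq1$ and $\delta>0$. There exist $C$ and $D'$ such that for each $0<\eta<\frac12$, there is a list of at most $C\eta^{-\delta}$ polynomials $\xi:\RR^{D+1}\to\CC$ of degree at most $D'$ with the following property. If $\eta\leq|c|\leq\eta^{-1}$ and $t\in\CC$ is a root of $P_c$ with $|t|\leq R$, then $|t-\xi(c)|\leq\eta$ for some $\xi$ in the list.
\end{lemma}

\begin{proof}
We argue by induction on $D$. For $D=0$ there is no root. We may assume that $\eta$ is small, since otherwise a grid of constants is enough.

Let $t$ be a root of $P=P_c$ with $|t|\leq R$. The relation $P(t)=0$ shows that the coefficient vector of $P'$ has norm comparable to $|c|$. Apply the induction hypothesis to $P'$, with $R+1$ and $\eta^2$. Adding the polynomial $0$, we obtain a list $\Xi_0$ of $O(\eta^{-2\delta})$ polynomials in $c$. Let
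\[
\sigma=\min\big(1,\dist(t,\{P'=0\})\big).
\]
If $\sigma\leq\eta/2$, then $t$ is within $\eta$ of $\theta(c)$ for some $\theta\in\Xi_0$, and we are done. If $\sigma>\eta/2$, there is $\theta\in\Xi_0$ with $|t-\theta(c)|\lesssim\sigma$; when $\sigma=1$ we take $\theta=0$. We may assume that $|t-\theta(c)|>\eta$.

All the zeros of $P'$ are at distance at least $\sigma$ from $t$. Factoring $P'$, we see that
\begin{equation}\label{root1}
\Big|\frac{P'(s)}{P'(t)}-1\Big|\lesssim\frac{|s-t|}\sigma\quad\text{for }|s-t|\leq\sigma,
\end{equation}
and that $|P'(s)|\lesssim\sigma^{-D}|P'(t)|$ for $|s-t|\leq1$. The latter bound implies $\eta^{D+1}\lesssim|P'(t)|\lesssim\eta^{-1}$.

Fix a set $Z\subset\CC$ of $O(\eta^{-2\delta}|\log\eta|)$ points such that every $z$ with $\eta^{D+2}\leq|z|\leq\eta^{-D-2}$ is within $\eta^\delta|z|$ of $Z$. There exist $\zeta,\mu\in Z$ such that
\[
|\theta(c)+\zeta-t|\lesssim\eta^\delta\sigma,\qquad|\mu P'(t)-1|\leq\eta^\delta.
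\]
Define $t_0=\theta(c)+\zeta$ and $t_{j+1}=t_j-\mu P(t_j)$. Then
\[
t_{j+1}-t=(t_j-t)\Big(1-\mu\int_0^1P'(t+s(t_j-t))\ud s\Big).
\]
By~\eqref{root1} and induction on $j$, the last factor is $O(\eta^\delta)$. Hence $|t_j-t|\leq\eta$ for $j=\lceil2/\delta\rceil$.

For fixed $(\theta,\zeta,\mu)$, this $t_j$ is a polynomial in $c$ of bounded degree. There are $O(\eta^{-7\delta})$ such triples. We add these polynomials to $\Xi_0$ and rename $\delta$.
\end{proof}

\begin{lemma}\label{le:int}
If $g(y,t)$ is tame on $B\times I$, where $I$ is a box, then $\int_Ig(y,t)\ud t$ is tame on $B$.
\end{lemma}

\begin{proof}
It suffices to treat the case where $I$ is an interval. Fix $k$ and $0<\delta<1$. Let $\tilde g\in\PP(n,D)$ be an approximant with $n\leq\e^{-\delta}$ and $|\tilde g|\leq\e^{-C}$. After extension by zero and rescaling, it suffices to approximate $\int_0^1\tilde g(y,t)\ud t$ in $L^1([0,1]^m)$.

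Discard the walls which vanish identically. Write the others as $\Theta_i(y,t)=P_{c_i(y)}(t)$, normalized so that their largest coefficient as polynomials in $(y,t)$ has modulus $1$. Let $\eta=\e^a$, with $a$ large in terms of $k$, $C$ and $D$. Call $y$ \emph{good} if $|c_i(y)|\geq\eta$ for all $i$. By the Remez inequality, the other points form a set of measure $O(n\eta^{1/D})$.

Apply Lemma~\ref{le:root} with $R=1$ and with $\delta/a$ in place of $\delta$. Compose with the $c_i$, take real parts and add the constants $0$ and $1$. We obtain a list $\Xi$ of $n'\lesssim\e^{-2\delta}$ real polynomials in $y$, of bounded degree. For good $y$, every root in $[0,1]$ of every $\Theta_i(y,\cdot)$ is within $\eta$ of $\xi(y)$ for some $\xi\in\Xi$.

Remove from $[0,1]$ the open intervals of center $\xi(y)$ and radius $2\eta$, for $\xi\in\Xi$. What remains is a union of intervals of the form $[\xi(y)+2\eta,\xi'(y)-2\eta]$. On each of them, integrate the piece of $\tilde g$ which is valid at the left endpoint, and let $\Gamma(y)$ be the sum of the results. The function $\Gamma$ is a polynomial of bounded degree on each cell of the list
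\[
\xi-\xi',\qquad\xi-\xi'-4\eta,\qquad\Theta_i(y,\xi(y)+2\eta),\qquad\xi,\xi'\in\Xi,
\]
which has $O(\e^{-4\delta})$ elements.

For good $y$, no wall vanishes on the remaining intervals, so $\tilde g$ is given by a single piece on each of them. Therefore
\[
\Big|\Gamma(y)-\int_0^1\tilde g(y,t)\ud t\Big|\leq4\eta n'\e^{-C}.
\]
After truncating $\Gamma$ at the level $\e^{-C}$, the error in $L^1$ is $O(\e^{-C}(\eta n'+n\eta^{1/D}))$. This is less than $\e^k$ for $a$ large.
\end{proof}

\subsection{Almost critical values of tame functions}

\begin{lemma}\label{le:sard}
Let $\varphi$ be tame on cubes $B\subset\RR^d$ of fixed size, and assume that $\nabla\varphi$ is uniformly Lipschitz. Denote by $\frac12B$ the concentric cube of half size. For all $C_1,\delta>0$ and $\e$ small, the set
\[
\{\varphi(y):y\in\tfrac12B,\ |\nabla\varphi(y)|\leq C_1\e\}
\]
is covered by $O(\e^{-\delta})$ intervals of length $\e$.
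\end{lemma}

\begin{proof}
We may assume $\delta<1$. Take $\tilde\varphi\in\PP(n,D)$ with $n=\e^{-\delta/d}$ and $\|\varphi-\tilde\varphi\|_{L^1}\leq\e^{2d+3}$. Let $y\in\frac12B$ satisfy $|\nabla\varphi(y)|\leq C_1\e$.

Set $r=c\e/n\geq c\e^2$, with $c>0$ small. By Lemma~\ref{le:pol}~(iii), there exists $y'$ with $|y'-y|\leq\e$ such that the ball $B'$ of center $y'$ and radius $r$ meets the zero set of no non-zero wall. Thus $\tilde\varphi$ equals a single piece $P$ on $B'$.

We have $|\nabla\varphi|\lesssim\e$ within distance $2\e$ of $y$. Hence
\[
\frac1{|B'|}\int_{B'}|P-\varphi(y')|\lesssim\e r+\e^{2d+3}r^{-d}\lesssim\e r.
\]
By scaling and the equivalence of norms on polynomials of degree at most $D$, this implies $|P(y')-\varphi(y')|\lesssim\e r$ and $|\nabla P(y')|\lesssim\e$. Therefore $\varphi(y)$ is within $O(\e^2)$ of a value taken by $P$ at a point of $B$ where $|\nabla P|\lesssim\e$. We conclude by applying Lemma~\ref{le:pol}~(iv) to each of the $O(n^d)$ pieces.
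\end{proof}

\section{Proof of Theorem~\ref{th:3}}\label{S:4}
Fix $M$. Since $J$ is bounded on bounded sets, we may assume that $\e$ is small. We work on $\RR^N$ and on the torus $\TT=\RR^N/\ell\mathbb Z^N$, where $\ell=\ell(\e)$, and we keep the notation $J$ on $\TT$. The Sobolev constants of $\TT$ are bounded uniformly in $\ell$.

\subsection{Localization}
Tile $\RR^N$ or $\TT$ by cubes $Q$ of side $\tau$, where $1/\tau$ is an integer. The Poincar\'e-Sobolev inequality reads
\[
\|w\|_{L^{p+1}(Q)}^2\leq C\tau^{2-N\frac{p-1}{p+1}}\|\nabla w\|_{L^2(Q)}^2+C_\tau\Big(\int_Qw\Big)^2,
\]
and the exponent of $\tau$ is positive because $p$ is subcritical. We also have
\[
\int_Qf'(u)w^2\leq p\|u\|_{L^{p+1}(Q)}^{p-1}\|w\|_{L^{p+1}(Q)}^2.
\]
We can thus fix first $\tau$ small, and then $\Lambda$ large and $\kappa$ small, such that
\begin{alignat}{2}
\int_Qf'(u)w^2&\leq\tfrac14\|w\|_{H^1(Q)}^2+\Lambda\Big(\int_Qw\Big)^2&\quad&\text{if }\|u\|_{H^1}\leq M+2,\label{cube1}\\
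\int_Qf'(u)w^2&\leq\tfrac14\|w\|_{H^1(Q)}^2&&\text{if }\|u\|_{L^{p+1}(Q)}\leq2\kappa.\label{cube2}
\end{alignat}
Let $S(u)$ be the set of cubes such that $\|u\|_{L^{p+1}(Q)}>\kappa$. There is an integer $d\geq1$, depending on $M$, such that $\#S(u)\leq d$ whenever $\|u\|_{H^1}\leq M+1$.

\begin{lemma}\label{le:loc}
Let $u\in H^1(\RR^N)$ satisfy $\|u\|_{H^1}\leq M$ and $\|J'(u)\|_{H^{-1}}\leq\e$. Then there exists $v\in H^1(\TT)$ such that
\begin{equation}\label{on:v}
\|v\|_{H^1}\leq M+1,\qquad\|J'(v)\|_{H^{-1}}\leq C_0\e,
\end{equation}
and $|J(v)-J(u)|\lesssim\e$.
\end{lemma}

\begin{proof}
We use a weighted estimate of Agmon type. Let $\varrho(x)$ be the distance from $x$ to the union of the cubes of $S(u)$, with $\varrho=\infty$ if $S(u)$ is empty. Set $L=2|\log\e|$, $\psi=\min(\varrho,L)$ and $w=e^{\psi/2}u$. We have $\psi=0$ on the cubes of $S(u)$, and~\eqref{cube2} holds on the others. Thus
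\[
\langle J'(u),e^\psi u\rangle=\|w\|_{H^1}^2-\frac14\int|\nabla\psi|^2w^2-\int|u|^{p-1}w^2\geq\frac12\|w\|_{H^1}^2-C.
\]
The left-hand side is $\lesssim\e e^{L/2}\|w\|_{H^1}=\|w\|_{H^1}$. Hence $\|w\|_{H^1}\lesssim1$, and so $\|u\|_{H^1(\varrho>L)}\lesssim\e$.

Multiply $u$ by a Lipschitz cut-off equal to $1$ for $\varrho\leq L$ and to $0$ for $\varrho\geq L+1$. The result $v_0$ satisfies $\|u-v_0\|_{H^1}\lesssim\e$. The set $\{\varrho<L+2\}$ has at most $d$ connected components, each of diameter $O(L)$. Write $v_0=\sum_iv_i$ accordingly. The support of $v_i$ is at distance at least $1$ from the boundary of its component. Cutting off the test functions, we get $\|J'(v_i)\|_{H^{-1}}\lesssim\e$, and clearly $J(v_0)=\sum_iJ(v_i)$.

Since $L\ll\ell$, the components can be translated to disjoint subsets of $(0,\ell)^N$. The sum $v$ of the translated functions $v_i$, viewed on $\TT$, has the required properties.
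\end{proof}

From now on we work on $\TT$. For a set $S$ of exactly $d$ cubes, let $Z_S$ be the set of $v$ satisfying~\eqref{on:v} and $S(v)\subset S$. There are $O(\ell^{Nd})$ sets $S$, which is a power of $|\log\e|$. It therefore suffices to prove the covering estimate for each set $J(Z_S)$, uniformly in $S$.

\subsection{Reduction to finite dimension}
Fix $S$. For $w\in L^2(\TT)$ and $y\in\RR^S\simeq\RR^d$, set
\[
\Pi w=\Big(\int_Qw\Big)_{Q\in S},\qquad\Pi^*y=\sum_{Q\in S}y_Q\one_Q,\qquad J_y(u)=J(u)+\frac\Lambda2|\Pi u-y|^2.
\]
Consider the convex set
\[
\UU=\big\{u:\|u\|_{H^1}\leq M+2,\ \|u\|_{L^{p+1}(Q)}\leq2\kappa\text{ for all }Q\notin S\big\}.
\]
It contains the closed ball of $H^1$ of some fixed radius $\rho_0$ around each element of $Z_S$. By~\eqref{cube1} and~\eqref{cube2},
\begin{equation}\label{coer}
\langle J_y''(u)w,w\rangle\geq\tfrac34\|w\|_{H^1}^2\quad\text{for }u\in\UU.
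\end{equation}
We will also use the standard consequence of interior elliptic estimates
\begin{equation}\label{sup}
\|w\|_{L^\infty}\lesssim\|w\|_{L^2}+\|(-\Delta+1-V)w\|_{L^\infty}\quad\text{if }|V|\lesssim1.
\end{equation}

\begin{lemma}\label{le:red}
Let $\rho_1>0$ be a small enough constant, let $v_*\in Z_S$, and let $B$ be the cube of center $\Pi v_*$ and side $\rho_1$. For $y\in B$, the functional $J_y$ has a unique critical point $u_y$ in $\UU$. Set $\varphi(y)=J_y(u_y)$. The following hold.
\begin{enumerate}
\item \emph{Bounds.} We have $\|u_y\|_{L^\infty}\lesssim1$ and $\|u_y-u_{y'}\|_{H^1\cap L^\infty}\lesssim|y-y'|$.
\item \emph{Reduced energy.} The gradient $\nabla\varphi(y)=\Lambda(y-\Pi u_y)$ is uniformly Lipschitz, and
\begin{equation}\label{on:phi}
\varphi(y)=\frac{p-1}{2(p+1)}\int|u_y|^{p+1}+\frac\Lambda2(y-\Pi u_y)\cdot y.
\end{equation}
\item \emph{Almost critical points.} If $v\in Z_S$ and $\Pi v\in B$, then
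\[
|\nabla\varphi(\Pi v)|+|J(v)-\varphi(\Pi v)|\lesssim\e.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|J_y'(v_*)\|_{H^{-1}}\lesssim\e+\rho_1$. By~\eqref{coer}, the convex functional $J_y$ attains its minimum on the ball of center $v_*$ and radius $\rho_0$ at an interior point $u_y$. Estimate~\eqref{coer} also gives uniqueness in $\UU$ and $\|u_y-u_{y'}\|_{H^1}\lesssim|y-y'|$. The equation of $u_y$ is
\begin{equation}\label{eq:uy}
-\Delta u_y+u_y=f(u_y)+\Lambda\Pi^*(y-\Pi u_y).
\end{equation}
Its last term is bounded and $p$ is subcritical, so the usual local bootstrap gives $\|u_y\|_{L^\infty}\lesssim1$. Applying~\eqref{sup} to $u_y-u_{y'}$ completes the proof of (i).

The expression of $\nabla\varphi$ follows from $J_y'(u_y)=0$, and~\eqref{on:phi} follows by testing~\eqref{eq:uy} with $u_y$.

For (iii), let $y=\Pi v$. Then $J_y(v)=J(v)$ and $J_y'(v)=J'(v)$. Since $v$ and $u_y$ belong to $\UU$, \eqref{coer} gives $\|v-u_y\|_{H^1}\lesssim\e$, and both estimates follow.
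\end{proof}

The set $\Pi(Z_S)$ is uniformly bounded in $\RR^d$. It is thus covered by a bounded number of cubes $\frac12B$ as in the lemma. By (iii), it remains to prove the covering estimate for the sets
\begin{equation}\label{goal}
\{\varphi(y):y\in\tfrac12B,\ |\nabla\varphi(y)|\leq C_1\e\}.
\end{equation}

\subsection{The case of an odd power}\label{S:odd}
If $p$ is an odd integer, then $(u,y)\mapsto J_y(u)$ is a continuous polynomial on $H^1\times\RR^d$, with bounds independent of $\ell$ and $S$. By~\eqref{coer} and the holomorphic implicit function theorem, $\varphi$ extends to a uniformly bounded holomorphic function on a polydisc of center $\Pi v_*$ and fixed radius.

Choose $\rho_1$ small compared with this radius. By the Cauchy estimates, the Taylor polynomial of $\varphi$ of some degree $D\lesssim|\log\e|$ is within $\e$ of $\varphi$ in $C^1(B)$. By Lemma~\ref{le:pol}~(iv), the set~\eqref{goal} is covered by $O(|\log\e|^\nu)$ intervals of length $\e$. This proves the second assertion of Theorem~\ref{th:3}.

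\subsection{Tameness of solutions of elliptic equations}
We return to a general exponent $p$. Functions on $\TT$ are identified with periodic functions on $\RR^N$. They are called tame if they are tame on $[0,\ell]^N$, and hence on $[-C\ell,C\ell]^N$. They may depend on a further variable $y$ ranging over a box, on which the differential operators do not act.

The next lemma is the main step. On a small cube, a solution is determined to high accuracy by boundedly many iterations of the equation and boundedly many linear functionals of the right-hand side.

\begin{lemma}\label{le:ell}
Let $w(x,y)$ be moderate and satisfy on $\TT$
\[
(1-\Delta)w=h,\qquad h=\Phi(w)+g,
\]
where $g(x,y)$ is tame. Assume that either $\Phi(w)=f(w)$ and $|w|\lesssim1$, or $\Phi(w)=V(x)w$ with $V$ tame and $|V|\lesssim1$. Assume also that
\begin{equation}\label{hyp}
y\mapsto\int_\TT\psi(x)h(x,y)\ud x\quad\text{is tame whenever $\psi$ is tame.}
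\end{equation}
Then $w$ is tame. Condition~\eqref{hyp} is automatic when there is no variable $y$.
\end{lemma}

\begin{proof}
Note that $h$ is moderate and that $w=G*h$ on $\RR^N$. Fix $k,\delta>0$, set $r=\e^\delta$, and let $m$ and $D$ be large integers to be chosen. For $x_0\in[0,\ell]^N$ and $0\leq j\leq m$, let $K_j$ be the cube of center $x_0$ and half side $r_j=r^{1+j/m}$.

\medskip

\emph{Contribution of the exterior.} For $j<m$, write
\[
w=G*(\one_{K_j}h)+H_j,\qquad H_j=G*(\one_{\RR^N\setminus K_j}h).
\]
Since $r_{j+1}\leq r_j/2$, estimate~\eqref{green} gives $|\partial_x^\beta H_j|\lesssim\|h\|_{L^\infty}r_j^{-|\beta|}$ on $K_{j+1}$. Let $T_j$ be the Taylor polynomial of $H_j$ in $x$, at $x_0$ and of degree $D$. Then
\begin{equation}\label{tay}
|H_j-T_j|\lesssim\|h\|_{L^\infty}r^{D/m}\quad\text{on }K_{j+1}.
\end{equation}
Up to factorials, the coefficients of $T_j$ are
\[
\int_{\RR^N\setminus K_j}\partial^\beta G(x_0-z)h(z,y)\ud z.
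\]
The part of this integral outside $[-\ell,2\ell]^N$ is $O(e^{-\ell/4}\|h\|_{L^\infty})$, which is smaller than any power of $\e$. By periodicity, the rest equals $\int_\TT\psi h$, where $\psi$ is a sum of $3^N$ translates of a kernel as in Lemma~\ref{le:op}~(iv). By~\eqref{hyp} and Lemma~\ref{le:op}, $T_j(x,y)$ is tame.

\medskip

\emph{Local iteration.} Set $w_0=0$ on $K_0$, and
\[
w_{j+1}=G*\big(\one_{K_j}(\Phi(w_j)+g)\big)+T_j\quad\text{on }K_{j+1}.
\]
By~\eqref{green}, $\int_{|z|\leq s}G\lesssim s$. Removing the region $|z|_\infty\leq\e^a$ from the kernel therefore produces an error $O(\e^{a-C})$, where $a$ is arbitrary. By Lemmas~\ref{le:op} and~\ref{le:int}, each $w_j$ is tame.

Let $e_j$ be the supremum of $|w-w_j|$ over $x\in K_j$ and all $y$. By~\eqref{tay} and the Lipschitz continuity of $\Phi$,
\[
e_{j+1}\lesssim re_j+\|h\|_{L^\infty}r^{D/m}.
\]
In the case $\Phi=f$, this inequality shows inductively that the $w_j$ remain bounded, so the Lipschitz constant is uniform. Since $e_0+\|h\|_{L^\infty}\leq\e^{-C}$, we can choose first $m$ and then $D$ such that $e_m\leq\e^k$.

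The cube $K_m$ has half side $\e^{2\delta}$, and $[0,\ell]^N$ is covered by at most $\e^{-3N\delta}$ such cubes. We conclude by Lemma~\ref{le:op}~(ii).
\end{proof}

For $y_0\in B$, define
\[
V=f'(u_{y_0}),\qquad\LL=J_{y_0}''(u_{y_0})=-\Delta+1-V+\Lambda\Pi^*\Pi.
\]
This operator is symmetric. It is invertible by~\eqref{coer}, and by~\eqref{sup},
\begin{equation}\label{inv}
\|\LL^{-1}g\|_{L^\infty}\lesssim\ell^{N/2}\|g\|_{L^\infty}.
\end{equation}
In the next two statements, the families are indexed by $\e$, $S$, $v_*$ and $y_0$, and by the parameters of $g$.

\begin{lemma}\label{le:lin}
The functions $u_{y_0}$ and $V$ are tame. If $g(x,y)$ is tame, then $\LL^{-1}g$ is tame.
\end{lemma}

\begin{proof}
The last term of~\eqref{eq:uy} is a bounded step function with $d$ steps, so it is tame. Lemma~\ref{le:ell}, without the variable $y$, shows that $u_{y_0}$ is tame. By Lemma~\ref{le:op}~(iii), so is $V$.

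Let $w=\LL^{-1}g$, which is moderate by~\eqref{inv}. It solves
\[
(1-\Delta)w=Vw+g_1,\qquad g_1=g-\Lambda\Pi^*\Pi w.
\]
Assume first that there is no variable $y$. Then $\Pi^*\Pi w$ is a moderate step function with $d$ steps. So $g_1$ is tame, and $w$ is tame by Lemma~\ref{le:ell}.

In the general case, we argue by duality. If $\psi(x)$ is tame, then $\LL^{-1}\psi$ is tame by the first case. By Lemma~\ref{le:int},
\[
y\mapsto\langle\psi,w(\cdot,y)\rangle=\langle\LL^{-1}\psi,g(\cdot,y)\rangle
\]
is tame. Taking $\psi=\one_Q$ for $Q\in S$, we see that $g_1$ is tame. Replacing $\psi$ by $V\psi$, we see that~\eqref{hyp} holds for $h=Vw+g_1$. Thus Lemma~\ref{le:ell} applies.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:3}}

\begin{proposition}\label{pr:tame}
The function $(x,y)\mapsto u_y(x)$ is tame on $\TT\times B$, and $\varphi$ is tame on $B$.
\end{proposition}

\begin{proof}
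Fix $k,\delta>0$, and cut $B$ into $O(\rho^{-d})$ cubes of side at most $\rho=\e^\delta$. Let $y_0$ be the center of one of them, and let $y$ vary in this cube. By Lemma~\ref{le:red} and~\eqref{eq:uy}, the function $w=u_y-u_{y_0}$ satisfies $\|w\|_{L^\infty}\lesssim\rho$ and
\[
\LL w=\mathcal R(w)+\Lambda\Pi^*(y-y_0),\qquad\mathcal R(w)=f(u_{y_0}+w)-f(u_{y_0})-Vw.
\]
With $\gamma=\min(1,p-1)$, we have
\[
|\mathcal R(a)-\mathcal R(b)|\lesssim(|a|+|b|)^\gamma|a-b|\quad\text{for }|a|,|b|\leq1.
\]
Define $w_0=0$ and
\[
w_{j+1}=\LL^{-1}\big[\mathcal R(w_j)+\Lambda\Pi^*(y-y_0)\big].
\]
By Lemmas~\ref{le:op} and~\ref{le:lin}, $w_j(x,y)$ is tame for each fixed $j$. By~\eqref{inv} and induction,
\[
\|w-w_j\|_{L^\infty}\lesssim\big(C\ell^{N/2}\rho^\gamma\big)^j\rho.
\]
This is at most $\e^k$ for some $j$ depending only on $k$, $\delta$ and $p$.

Hence, on each of the $O(\e^{-d\delta})$ cubes, $u_y(x)$ is within $\e^k$ of the tame function $u_{y_0}+w_j$. The first assertion follows from Lemma~\ref{le:op}~(ii). The second one follows from~\eqref{on:phi} and Lemmas~\ref{le:op} and~\ref{le:int}.
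\end{proof}

By Proposition~\ref{pr:tame} and Lemma~\ref{le:red}~(ii), we can apply Lemma~\ref{le:sard} to $\varphi$. For any $\delta>0$, the set~\eqref{goal} is therefore covered by $O(\e^{-\delta})$ intervals of length $\e$, uniformly in $S$ and $v_*$. By Lemma~\ref{le:red}~(iii), the same holds for $J(Z_S)$. Summing over $S$ and using Lemma~\ref{le:loc}, we find that $\VV(M,\e)$ is covered by $O(\ell^{Nd}\e^{-\delta})=O(\e^{-2\delta})$ intervals of length $\e$. Together with \S\ref{S:odd}, this proves Theorem~\ref{th:3}. \qed

\end{document}
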